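\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Def}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Ex}[equation]{Example}

\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon
\let\phi\varphi
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Fm}{\mathfrak{m}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Quasiminimality and entire functions\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
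Koiran asked whether the complex field stays quasiminimal when an arbitrary entire function of one variable is adjoined. We answer the same question, in the negative, for every complete algebraically closed non-archimedean field of positive characteristic. An explicit twist of the Carlitz exponential defines the valuation ring, and so does the exponential function of a suitable discrete subgroup, with logarithmic order as close to $1$ as one likes. For the additive structure of the field this is optimal: as a module over the ring of all additive entire functions of logarithmic order one, the field is quasiminimal.
\end{abstract}

\tableofcontents

\newpage
\section*{Introduction}

An uncountable structure is called \emph{quasiminimal} if each of its definable subsets is countable or has countable complement. Zilber conjectured that the complex field with the exponential function has this property; see \cite{Zilber} and the survey \cite{Kirby}. The conjecture would imply that the real line cannot be defined from addition, multiplication and exponentiation. Bays and Kirby \cite{BaysKirby} reduced it to the solvability of certain systems of exponential polynomial equations, but it is still open.

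One may wonder how much the conjecture has to do with the exponential function. Entire functions of two variables can destroy quasiminimality, as Zilber noticed, because the image of a Fatou--Bieberbach map $\BC^2\to\BC^2$ is open and not dense. In one variable Picard's theorem rules out such images, and the Liouville functions of Wilkie \cite{Wilkie} and Koiran \cite{Koiran} give quasiminimal structures. Koiran asked whether every entire function of one variable does; see \cite{Kirby}. A counterexample was found only recently, by Dembner \cite{Dembner}.

The same questions arise over a complete algebraically closed non-archimedean field $C$. For $C=\BC_p$, Eterovi\'c and Vermeulen \cite{EV} obtained quasiminimal structures from blurred versions of the Tate uniformisation. In characteristic $p$ the place of the exponential function is taken by the additive entire functions $e_H$ attached to discrete subgroups $H\subset C$, among them the exponentials of Drinfeld modules. As far as we know, Koiran's question has not been answered for any non-archimedean field. Entire functions are more rigid there than over $\BC$: a non-constant one is surjective, and it is determined up to a scalar by its zeros.

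\medskip
In this paper we answer the question for all such fields of positive characteristic. The simplest case is the following. Let $q$ be a power of the characteristic, which we assume to be odd for the moment. Take $\lambda\in C$ with $|\lambda|>1$, put $T:=\lambda^2$, and write the Carlitz exponential of $\BF_q[T]$ as $\sum_i z^{q^i}/D_i$. Set
\[
f(z)\ :=\ \sum_{i\ge0}\frac{\lambda^{iq^i}}{D_i}\,z^{q^i}
\]
and choose $\omega\in C$ with $\omega^{q-1}=-1$. Then
\[
|b|<|T|^{\frac1{q-1}}
\quad\Longleftrightarrow\quad
\exists\, x,y\colon\ \ f(\lambda x)=\omega f(\lambda y)\ \text{ and }\ b=f(x)+\omega f(y).
\]
So $f$ defines an open disc, and with it the valuation ring.

Two known ideas enter here. One is the classical construction of Fatou--Bieberbach domains as basins of polynomial automorphisms. The other is the discovery of Anderson and Coleman that the exponential map of a $t$-module of dimension two need not be surjective; see \cite{Anderson} and \cite[\S5.9]{Goss}. Our observation is that an \emph{additive} map in several variables is a sum of maps in one variable, so that in characteristic $p$ the restriction to one variable offers no protection.

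We then ask how slowly a counterexample can grow. An entire function has \emph{logarithmic order} at most $\kappa$ if the logarithm of its maximum on $|z|\le\rho$ is at most $(\log\rho)^{\kappa+o(1)}$. We construct counterexamples of logarithmic order at most $1+\epsilon$ for every $\epsilon>0$. As in the example above, the formula that defines a disc uses only addition, scalars and the given function. We prove that in this additive language nothing of the kind is possible at logarithmic order one.

We do not decide whether the Carlitz exponential itself gives a quasiminimal field, and our methods say nothing about $\BC_p$.

\subsubsection*{Outline of this paper}

Section \ref{Sec:Notation} contains the definitions and the facts about power series that we need. Section \ref{Sec:Exp} treats exponential functions of discrete subgroups, both of $C$ and of the open unit disc $\Fm$. A subgroup of $\Fm$ that accumulates fast enough at the boundary has an exponential function, which maps $\Fm$ onto $C$.

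The explicit example occupies Section \ref{Sec:Twist}. Theorem \ref{Thm:Twist} gives it in every positive characteristic. In Corollary \ref{Cor:Local} we deduce that a single exponential function can define the local field $\BF_q((1/T))$, which is the counterpart of the real line.

In Section \ref{Sec:Slow} we divide $\Fm$ by $k$ different subgroups. This embeds $\Fm$ in $C^k$, in such a way that both the image and the inverse map are described by entire functions of one variable. These functions grow more slowly as $k$ increases, and we obtain the counterexamples of small logarithmic order (Theorem \ref{Thm:Slow}).

The last two sections go in the other direction. In Section \ref{Sec:Ore} we show that any two non-zero additive entire functions of logarithmic order one have a common right multiple of the same kind. In Section \ref{Sec:Module} we use this to eliminate variables, and prove that $C$ is a quasiminimal module over the ring of these functions (Theorem \ref{Thm:Module}). Theorems \ref{Thm:Twist}, \ref{Thm:Slow} and \ref{Thm:Module} are our main results.

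\section{Definable sets and entire functions}
\label{Sec:Notation}

We work with an algebraically closed field $C$ of characteristic $p>0$ that is complete for a non-trivial absolute value. We write $\CO$ for its valuation ring, $\Fm$ for the maximal ideal of $\CO$, and $B(\rho):=\{z\in C:|z|\le\rho\}$ for real $\rho>0$. The letter $q$ always stands for a power of $p$, and $\BF_q$ is viewed as a subfield of $C$. Definable sets may involve parameters.

\begin{Def}
A structure with underlying set $C$ is \emph{quasiminimal} if every definable subset of $C$ is countable or has countable complement.
\end{Def}

Every disc in $C$ is uncountable, being complete and without isolated points. Hence a structure that defines $\Fm$ is not quasiminimal. An expansion of the field $C$ that defines $\Fm$ also defines $\CO=\{a:a\Fm\subset\Fm\}$, and therefore the relation $|a|\le|b|$.

A formula is \emph{positive primitive} if it consists of existential quantifiers followed by a finite system of equations. We say that a function $f\colon C\to C$ \emph{defines a set linearly} if the set is given by a positive primitive formula that uses only addition, multiplication by constants, and $f$. Such a set is definable in $(C,+,\cdot,f)$.

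\medskip
A power series $f=\sum_n a_nz^n$ over $C$ is said to converge on $B(\rho)$ if $|a_n|\rho^n\to0$. In that case we put $\|f\|_\rho:=\max_n|a_n|\rho^n$. This norm is multiplicative. For $f\ne0$ we let $\nu_f(\rho)$ be the largest index at which the maximum is attained. By the theory of Newton polygons \cite[Chapter 6]{Robert}, the number of zeros of $f$ in $B(\rho)$, counted with multiplicity, is $\nu_f(\rho)$. We will use the following standard facts, often without mention.

\begin{Prop}\label{Prop:Newton}
Let $f\ne0$ be a power series without constant term that converges on $B(\rho)$.
\begin{enumerate}
\item[(a)] For $0<\sigma\le\rho$ the quantity $\log\|f\|_\sigma$ is a continuous piecewise affine function of $\log\sigma$. Its right derivative at $\sigma<\rho$ is $\nu_f(\sigma)$.
\item[(b)] We have $f(B(\rho))=B(\|f\|_\rho)$.
\item[(c)] If $g$ has no constant term and converges on $B(\|f\|_\rho)$, then $g\circ f$ converges on $B(\rho)$, and $\|g\circ f\|_\rho=\|g\|_{\|f\|_\rho}$.
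\item[(d)] If $f'(0)=1$ and $\nu_f(\rho)=1$, then the inverse series $f^{-1}$ converges on $B(\rho)$. Moreover $\|f\|_\sigma=\|f^{-1}\|_\sigma=\sigma$ and $\|f-z\|_\sigma\le\sigma^2/\rho$ for all $\sigma\le\rho$.
\end{enumerate}
\end{Prop}

\begin{proof}
Part (a) is clear from the definitions. If $|w|\le\|f\|_\rho$, then $\nu_{f-w}(\rho)=\nu_f(\rho)\ge1$, which gives (b). Since $|C^\times|$ is dense in the positive reals, (b) shows that $\|f\|_\rho$ is the supremum of $|f|$ on $B(\rho)$, and (c) follows. In (d) we have $|a_n|<\rho^{1-n}$ for all $n\ge2$. This gives the estimates for $f$. It also makes the map $h\mapsto z-(f-z)\circ h$ a contraction on the series $h$ with $h(0)=0$ and $\|h\|_\rho\le\rho$ that converge on $B(\rho)$. Its fixed point is $f^{-1}$, whose norm is then given by (c).
\end{proof}

A series is \emph{entire} if it converges on every $B(\rho)$. It is \emph{additive} if it involves only the monomials $z^{p^i}$, and \emph{$\BF_q$-linear} if it involves only the monomials $z^{q^i}$. By the above, a non-zero additive entire function is a surjective endomorphism of $C$ with countable kernel.

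\begin{Def}
The \emph{logarithmic order} of a non-constant entire function $f$ is the infimum of all real $\kappa$ such that $\log\|f\|_\rho=O((\log\rho)^\kappa)$ for $\rho\to\infty$.
\end{Def}

The logarithmic order is always at least $1$, and it may be infinite.

\section{Exponential functions}
\label{Sec:Exp}

For a finite subgroup $G\subset C$ put $e_G(z):=z\prod_{0\ne h\in G}(1-z/h)$. This polynomial is additive, and it is $\BF_q$-linear if $G$ is an $\BF_q$-subspace. For finite subgroups $G'\subset G$ one has
\begin{equation}\label{eq:FiniteComp}
e_G\ =\ e_{e_{G'}(G)}\circ e_{G'},
\end{equation}
because both sides have the same simple zeros and the same linear term. These facts are classical, as is their extension to strongly discrete subgroups of $C$; see \cite[Chapters 1 and 4]{Goss} or \cite[\S2]{BBP}. We need them also for subgroups of $\Fm$. There the factors $1-z/h$ do not tend to $1$, so convergence requires an argument.

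Let $R$ be $1$ or $\infty$, and put $D:=\{z\in C:|z|<R\}$. A subgroup $H\subset D$ is \emph{strongly discrete in $D$} if $H_\rho:=H\cap B(\rho)$ is finite for every $\rho<R$. For such $H$ and $0<\rho<R$ we set
\begin{equation}\label{eq:Mass}
M_H(\rho)\ :=\ \rho\prod_{0\ne h\in H_\rho}\frac{\rho}{|h|}.
\end{equation}
Then $\log M_H(\rho)$ is a continuous function of $\log\rho$ with right derivative $\#H_\rho$.

\begin{Def}
A subgroup $H\subset D$ is \emph{full} if it is strongly discrete in $D$ and $M_H(\rho)\to\infty$ for $\rho\to R$.
\end{Def}

For $D=C$ every strongly discrete subgroup is full.

\begin{Prop}\label{Prop:Exp}
Let $H\subset D$ be full. As $\sigma\to R$, the polynomials $e_{H_\sigma}$ converge, in the norm $\|\ \|_\rho$ for each $\rho<R$, to an additive series $e_H=z+\cdots$. It satisfies $\|e_H\|_\rho=M_H(\rho)$, and it defines a surjective homomorphism $D\to C$ with kernel $H$. If $H$ is an $\BF_q$-subspace, then $e_H$ is $\BF_q$-linear.
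\end{Prop}

\begin{proof}
Take $\rho<\sigma<\sigma'<R$. By multiplicativity of the norm we have $\|e_{H_\sigma}\|_\rho=M_H(\rho)$. By \eqref{eq:FiniteComp} we have
\[
e_{H_{\sigma'}}\ =\ e_{H_\sigma}\cdot\prod_{\mu}\Bigl(1-\frac{e_{H_\sigma}}{\mu}\Bigr),
\]
where $\mu$ runs through the non-zero elements of $e_{H_\sigma}(H_{\sigma'})$. Each $\mu$ is of the form $e_{H_\sigma}(h)$ with $|h|>\sigma$, so $|\mu|\ge M_H(\sigma)$. Therefore the product over $\mu$ differs from $1$ by a polynomial of norm at most $M_H(\rho)/M_H(\sigma)$ on $B(\rho)$. This bound is less than $1$, and it tends to $0$ for $\sigma\to R$. Thus the limit exists, and on $B(\rho)$ it has the same norm and the same zeros as $e_{H_\sigma}$. Surjectivity follows from Proposition \ref{Prop:Newton} (b), and linearity passes to the limit.
\end{proof}

We call $e_H$ the \emph{exponential function} of $H$.

\begin{Lem}\label{Lem:Vanishing}
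Let $H\subset D$ be full. Let $y$ be a power series that converges on $B(\rho)$ for all $\rho<R$ and vanishes on $H$. If $\|y\|_\rho/M_H(\rho)\to0$ for $\rho\to R$, then $y=0$.
\end{Lem}

\begin{proof}
Otherwise $\nu_y(\rho)\ge\#H_\rho$ for all $\rho$. By Proposition \ref{Prop:Newton} (a) the positive function $\|y\|_\rho/M_H(\rho)$ would then be non-decreasing.
\end{proof}

\begin{Prop}\label{Prop:Comp}
Let $H'\subset H\subset D$ be full subgroups, and put $\Lambda:=e_{H'}(H)$.
\begin{enumerate}
\item[(a)] For every $\rho<R$ we have $\Lambda\cap B(M_{H'}(\rho))=e_{H'}(H_\rho)$. In particular $\Lambda$ is strongly discrete in $C$.
\item[(b)] The entire function $e_\Lambda$ satisfies $e_H=e_\Lambda\circ e_{H'}$.
\end{enumerate}
\end{Prop}

\begin{proof}
We have $e_{H'}(B(\rho))=B(M_{H'}(\rho))$, and the inverse image of $\Lambda$ under $e_{H'}$ is $H$. This proves (a).

The series $e_\Lambda\circ e_{H'}$ is additive with linear term $z$ and kernel $H$. Its zeros are simple, so its norm on $B(\rho)$ is $M_H(\rho)$ by Proposition \ref{Prop:Newton} (a). The difference $e_H-e_\Lambda\circ e_{H'}$ is additive without linear term, hence equal to $y^p$ for a series $y$. This series vanishes on $H$ and satisfies $\|y\|_\rho\le M_H(\rho)^{1/p}$. So it is zero by Lemma \ref{Lem:Vanishing}, proving (b).
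\end{proof}

Our constructions will produce pairs of functions. The next lemma merges such a pair into one exponential function.

\begin{Lem}\label{Lem:Merge}
Suppose that $q\ne p$. Let $f$ and $g$ be $\BF_q$-linear entire functions with $f'(0)=1$. Then $F:=f+g^p$ is the exponential function of a strongly discrete subgroup of $C$. For any $\zeta\in\BF_q\smallsetminus\BF_p$, both $f(z)$ and $g(z)^p$ are $C$-linear combinations of $F(z)$ and $F(\zeta z)$.
\end{Lem}

\begin{proof}
The function $F$ is additive with derivative $1$. So its zeros are simple and form a strongly discrete subgroup $H$. The quotient $F/e_H$ is entire without zeros, hence constant, and its value at $0$ is $1$. For the last assertion note that $F(\zeta z)=\zeta f(z)+\zeta^pg(z)^p$ and $\zeta\ne\zeta^p$.
\end{proof}

\section{A twist of the Carlitz exponential}
\label{Sec:Twist}

Fix $q>2$ and a divisor $k\ge2$ of $q-1$. Fix $\lambda\in C$ with $|\lambda|>1$, and put $T:=\lambda^k$. Define $D_0:=1$ and $D_i:=(T^{q^i}-T)D_{i-1}^q$ for $i\ge1$, so that $|D_i|=|T|^{iq^i}$. The Carlitz exponential is the entire function $\sum_{i\ge0}z^{q^i}/D_i$, and its kernel is $\bar\pi\,\BF_q[T]$ for some $\bar\pi\in C^\times$; see \cite[Chapter 3]{Goss}. We study the series
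\begin{equation}\label{eq:DefTwist}
f(z)\ :=\ \sum_{i\ge0}\frac{\lambda^{iq^i}}{D_i}\,z^{q^i}.
\end{equation}
Its coefficients have absolute value $|\lambda|^{-(k-1)iq^i}$, so it is entire. It satisfies
\begin{equation}\label{eq:FunctEq}
f(Tz)\ =\ Tf(z)+f(\lambda z)^q,
\end{equation}
because $f(Tz)-Tf(z)$ and $f(\lambda z)^q$ are both equal to $\sum_{i\ge1}\lambda^{iq^i}z^{q^i}/D_{i-1}^q$.

Let $\zeta_1,\ldots,\zeta_k\in\BF_q$ be the $k$-th roots of unity, and choose $\omega_j\in C$ with $\omega_j^{q-1}\zeta_j=1$. For $n\in\BZ$ and $z=(z_1,\ldots,z_k)\in C^k$ put
\begin{equation}\label{eq:DefE}
E_n(z)\ :=\ \sum_{j=1}^k\omega_j\,\zeta_j^n\,f(\lambda^nz_j).
\end{equation}

\begin{Prop}\label{Prop:Basin}
A sequence $(x_n)_{n\in\BZ}$ in $C$ is of the form $(E_n(z))_{n\in\BZ}$ for some $z\in C^k$ if and only if it tends to $0$ for $n\to-\infty$ and satisfies
\begin{equation}\label{eq:Recursion}
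x_{n+k}\ =\ Tx_n+x_{n+1}^q\qquad\text{for all }n\in\BZ.
\end{equation}
\end{Prop}

\begin{proof}
Clearly $E_n(z)\to0$ for $n\to-\infty$. Since $\omega_j^q\zeta_j^{n+1}=\omega_j\zeta_j^n$, we have
\[
E_{n+1}(z)^q\ =\ \sum_j\omega_j\zeta_j^n f(\lambda^{n+1}z_j)^q.
\]
By \eqref{eq:FunctEq} and the relation $\zeta_j^k=1$, the right hand side equals $E_{n+k}(z)-TE_n(z)$. So the conditions are necessary.

The linear part of the analytic map $(E_0,\ldots,E_{k-1})\colon C^k\to C^k$ has the matrix $(\omega_j(\zeta_j\lambda)^n)_{n,j}$, which is invertible by Vandermonde's formula. By the inverse function theorem the image of this map contains a neighbourhood of $0$. Let $(x_n)$ satisfy the two conditions. For large $N$ we can then find $w\in C^k$ with $x_{n-N}=E_n(w)$ for $0\le n<k$. As $k\ge2$, a solution of \eqref{eq:Recursion} is determined by any $k$ consecutive terms. Hence $x_n=E_{n+N}(w)$ for all $n$. Since $f$ is $\BF_q$-linear, this equals $E_n(z)$ with $z_j:=(\zeta_j\lambda)^Nw_j$.
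\end{proof}

\begin{Thm}\label{Thm:Twist}
An element $b\in C$ satisfies $|b|^{q-1}<|T|$ if and only if the system
\[
E_0(z)=b,\qquad E_1(z)=\cdots=E_{k-1}(z)=0
\]
has a solution $z\in C^k$. In particular the function \eqref{eq:DefTwist} defines $\Fm$ linearly, and $(C,+,\cdot,f)$ is not quasiminimal.
\end{Thm}

\begin{proof}
Let $(x_n)$ be the solution of \eqref{eq:Recursion} with $(x_0,\ldots,x_{k-1})=(b,0,\ldots,0)$. By Proposition \ref{Prop:Basin} the system is solvable exactly when $x_n\to0$ for $n\to-\infty$. The terms of negative index are computed from
\[
x_n\ =\ T^{-1}\bigl(x_{n+k}-x_{n+1}^q\bigr).
\]

Suppose that $|b|^{q-1}<|T|$. Then $\theta:=\max\{1,|b|^{q-1}\}/|T|$ is less than $1$. Downward induction gives
\[
|x_n|\ \le\ \theta\max\{|x_{n+1}|,|x_{n+k}|\}\ \le\ |b|
\]
for all $n<0$. So the maximum of $k$ consecutive absolute values shrinks by a factor $\theta$ at least every $k$ steps, and $x_n\to0$.

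Suppose that $|b|^{q-1}\ge|T|$. We claim that $|x_n|\ge|x_{n+1}|\ge\cdots\ge|x_{k-1}|$ for all $n\le0$. This is true for $n=0$. Let $n<0$ and assume it for $n+1$. Then $|x_{n+1}|\ge|b|$, and so
\[
|x_{n+1}|^q\ \ge\ |T|\,|x_{n+1}|\ >\ |x_{n+k}|.
\]
Therefore $|x_n|=|x_{n+1}|^q/|T|\ge|x_{n+1}|$, which proves the claim. Thus $|x_n|\ge|b|>0$ for all $n\le0$, and the system has no solution.

The last assertion follows on dividing $b$ by a $(q-1)$-th root of $T$.
\end{proof}

\begin{Ex}
For odd $q$ and $k=2$ this is the equivalence stated in the introduction. In characteristic $2$ one can take $q=4$ and $k=3$.
\end{Ex}

\begin{Cor}\label{Cor:Local}
Let $q\ne p$ and let $T\in C$ satisfy $|T|>1$. There is a strongly discrete subgroup $H\subset C$ such that $(C,+,\cdot,e_H)$ defines the valuation ring $\CO$, the polynomial ring $\BF_q[T]$, and the local field $\BF_q((1/T))\subset C$.
\end{Cor}

\begin{proof}
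Take $k:=q-1$ and let $\lambda$ be a $k$-th root of $T$. By Lemma \ref{Lem:Merge} there is an $H$ such that both the Carlitz exponential and the function \eqref{eq:DefTwist} are definable from $e_H$. The second defines $\CO$ by Theorem \ref{Thm:Twist}. The first defines its kernel $\bar\pi\,\BF_q[T]$, hence also $\BF_q[T]$ and its field of fractions. The closure of that field is $\BF_q((1/T))$, and the closure of a definable set is definable from $\CO$.
\end{proof}

\section{Functions of slow growth}
\label{Sec:Slow}

The function \eqref{eq:DefTwist} has infinite logarithmic order. To find smaller examples we start from the disc and construct the entire functions afterwards. We first need to interpolate on a discrete subgroup with control of the growth. For this we use a Newton series in normalised subspace polynomials, a device that goes back to Carlitz.

\begin{Lem}\label{Lem:Interpolation}
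Let $\Lambda\subset C$ be an $\BF_q$-subspace with a basis $\lambda_0,\lambda_1,\ldots$ whose absolute values $\rho_j:=|\lambda_j|$ increase strictly to infinity. Every $\BF_q$-linear map $\chi\colon\Lambda\to\CO$ extends to an $\BF_q$-linear entire function $g$ with
\[
\|g\|_\rho\ \le\ \bigl(M_\Lambda(\rho)/\rho_0\bigr)^{1/q}\qquad\text{for all }\rho>0.
\]
\end{Lem}

\begin{proof}
Write $M:=M_\Lambda$, and note that $M(\rho_0)=\rho_0$. Let $G_j$ be the span of $\lambda_0,\ldots,\lambda_{j-1}$, and put $P_j:=e_{G_j}/e_{G_j}(\lambda_j)$. This $\BF_q$-linear polynomial of degree $q^j$ vanishes on $G_j$ and takes the value $1$ at $\lambda_j$. As $|e_{G_j}(\lambda_j)|=M(\rho_j)$, we have
\begin{equation}\label{eq:NormP}
\|P_j\|_\rho\ =\
\begin{cases}
M(\rho)/M(\rho_j)&\text{if }\rho\le\rho_j,\\
(\rho/\rho_j)^{q^j}&\text{if }\rho\ge\rho_j.
\end{cases}
\end{equation}
For $\rho\ge\rho_j$ we also have $M(\rho)/M(\rho_j)\ge(\rho/\rho_j)^{q^{j+1}}$. So in both cases
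\begin{equation}\label{eq:BoundP}
\|P_j\|_\rho\ \le\ \bigl(M(\rho)/M(\rho_j)\bigr)^{1/q}.
\end{equation}
Define recursively $c_j:=\chi(\lambda_j)-\sum_{l<j}c_lP_l(\lambda_j)$. Induction with \eqref{eq:BoundP} gives $|c_j|\le(M(\rho_j)/\rho_0)^{1/q}$. For fixed $\rho$, the first case of \eqref{eq:NormP} now shows that $\|c_jP_j\|_\rho\to0$. Thus $g:=\sum_jc_jP_j$ is entire. It satisfies $g(\lambda_j)=\chi(\lambda_j)$ by the choice of the $c_j$, and the required bound holds for each summand by \eqref{eq:BoundP}.
\end{proof}

For the rest of this section put $q:=p^2$ and fix an integer $k\ge3$. Choose a non-zero element $a_0\in\Fm$, and let $a_{j+1}$ be a square root of $a_j$ for each $j\ge0$. With $\delta:=-\log|a_0|$, the numbers $r_j:=|a_j|$ satisfy $\log r_j=-2^{-j}\delta$ and increase strictly to $1$. Let $\Tr$ denote the trace from $\BF_{q^k}$ to $\BF_q$, and define
\begin{equation}\label{eq:DefH}
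H:=\bigoplus_{j\ge0}\BF_{q^k}a_j,\qquad
L:=\bigoplus_{j\ge0}\BF_qa_j,\qquad
t\colon H\to L,\ \ \sum_jc_ja_j\mapsto\sum_j\Tr(c_j)a_j.
\end{equation}
Let $H'$ be the kernel of $t$. The absolute value of a non-zero element $\sum_jc_ja_j$ is $r_j$ for the largest $j$ with $c_j\ne0$. So $H$ and $H'$ are strongly discrete in $\Fm$, and
\begin{equation}\label{eq:Count}
\#H_\rho=q^{k(j+1)},\qquad \#H'_\rho=q^{(k-1)(j+1)}\qquad\text{for }r_j\le\rho<r_{j+1}.
\end{equation}
Put $\rho_j:=M_{H'}(r_j)$. For $j\ge1$ we obtain
\begin{equation}\label{eq:Gap}
\log\rho_j-\log\rho_{j-1}\ =\ q^{(k-1)j}\,2^{-j}\delta\ \ge\ q^{(k-2)j}\delta.
\end{equation}
Hence $H'$ is full in $\Fm$, and so is $H$. We may therefore set
\[
u:=e_{H'},\qquad \Lambda:=u(H),\qquad f:=e_\Lambda.
\]
By Proposition \ref{Prop:Comp} the function $f$ is entire and $\BF_q$-linear, and $f\circ u=e_H$ on $\Fm$. The same proposition and \eqref{eq:Count} show that $\#\Lambda_\rho=q^{j+1}$ for $\rho_j\le\rho<\rho_{j+1}$, while $\Lambda_\rho=0$ for $\rho<\rho_0$. So $\Lambda$ has a basis as in Lemma \ref{Lem:Interpolation}.

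The maps $u$ and $t$ have the same kernel on $H$, and $t$ takes values in $\Fm$. Lemma \ref{Lem:Interpolation} thus provides an $\BF_q$-linear entire function $g$ with
\begin{equation}\label{eq:Defg}
g(u(h))=t(h)\ \text{ for all }h\in H,
\qquad
\|g\|_\rho\le\bigl(\|f\|_\rho/\rho_0\bigr)^{1/q}\ \text{ for all }\rho>0.
\end{equation}

\begin{Lem}\label{Lem:Order}
The logarithmic order of $f$ is at most $1+\frac1{k-2}$.
\end{Lem}

\begin{proof}
Let $\rho_j\le\rho<\rho_{j+1}$ with $j\ge1$. By \eqref{eq:Gap} we have $q^{(k-2)j}\delta\le\log(\rho/\rho_0)$. So $\nu_f(\rho)=q^{j+1}$ is $O((\log\rho)^{1/(k-2)})$ for $\rho\to\infty$. The lemma follows from the inequality $\log\|f\|_\rho\le\log\rho_0+\nu_f(\rho)\log(\rho/\rho_0)$.
\end{proof}

Let $\xi_1,\ldots,\xi_k$ be a basis of $\BF_{q^k}$ over $\BF_q$, and let $\eta_1,\ldots,\eta_k$ be the dual basis for the trace form. Then the map
\begin{equation}\label{eq:Coordinates}
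H\to L^k,\quad h\mapsto\bigl(t(\eta_ih)\bigr)_i,
\qquad\text{is bijective with inverse}\qquad
(l_i)_i\mapsto\sum_i\xi_il_i.
\end{equation}

\begin{Prop}\label{Prop:Disc}
The map $x\mapsto(u(\eta_1x),\ldots,u(\eta_kx))$ is a bijection from $\Fm$ to
\[
Z\ :=\ \bigl\{z\in C^k\bigm|\eta_1^{-1}f(z_1)=\cdots=\eta_k^{-1}f(z_k)\bigr\}.
\]
Its inverse is $z\mapsto\sum_i\xi_ig(z_i)$.
\end{Prop}

\begin{proof}
The function $e_H$ is $\BF_{q^k}$-linear, so $f(u(\eta_ix))=\eta_ie_H(x)$. Thus the map takes values in $Z$.

To see that it is surjective, let $z\in Z$. By Proposition \ref{Prop:Exp} the common value of the $\eta_i^{-1}f(z_i)$ is $e_H(x)$ for some $x\in\Fm$. Then each difference $z_i-u(\eta_ix)$ lies in the kernel $\Lambda$ of $f$. Now $u(h)\mapsto t(h)$ is an isomorphism $\Lambda\to L$. So by \eqref{eq:Coordinates} there is a single $h\in H$ with $z_i-u(\eta_ix)=u(\eta_ih)$ for all $i$. Therefore $z$ is the image of $x+h$.

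It remains to prove that the series
\[
y(x)\ :=\ x-\sum_i\xi_i\,g(u(\eta_ix))
\]
is zero on $\Fm$. It vanishes on $H$ by \eqref{eq:Defg} and \eqref{eq:Coordinates}. For $\rho<1$, the bound in \eqref{eq:Defg} and Proposition \ref{Prop:Newton} (c) give
\[
\|g\circ u\|_\rho\ \le\ \bigl(\|f\circ u\|_\rho/\rho_0\bigr)^{1/q}\ =\ \bigl(M_H(\rho)/\rho_0\bigr)^{1/q}.
\]
As $|\xi_i|=|\eta_i|=1$, it follows that $\|y\|_\rho/M_H(\rho)\to0$ for $\rho\to1$. So $y=0$ by Lemma \ref{Lem:Vanishing}.
\end{proof}

\begin{Thm}\label{Thm:Slow}
For every $\epsilon>0$ there is a strongly discrete subgroup of $C$ whose exponential function $F$ has logarithmic order at most $1+\epsilon$ and defines $\Fm$ linearly. In particular $(C,+,\cdot,F)$ defines the valuation ring and is not quasiminimal.
\end{Thm}

\begin{proof}
Choose $k\ge3$ with $\frac1{k-2}\le\epsilon$, and put $F:=f+g^p$. This is an exponential function by Lemma \ref{Lem:Merge}. Its logarithmic order is at most $1+\epsilon$ by \eqref{eq:Defg} and Lemma \ref{Lem:Order}. Since the Frobenius maps $\Fm$ onto itself, Proposition \ref{Prop:Disc} yields
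\[
\Fm\ =\ \Bigl\{\ \sum_i\xi_i^p\,g(z_i)^p\ \Bigm|\ z\in C^k,\ \ \eta_1^{-1}f(z_1)=\cdots=\eta_k^{-1}f(z_k)\Bigr\}.
\]
By Lemma \ref{Lem:Merge} we can express $f$ and $g^p$ here in terms of $F$, addition and constants.
\end{proof}

\section{Common right multiples}
\label{Sec:Ore}

Let $\CR$ be the set consisting of $0$ and all additive entire functions of logarithmic order one. By Proposition \ref{Prop:Newton} (c) it is a ring under addition and composition. It contains the multiplications by constants and the Frobenius.

Let $g\in\CR$ be non-zero and $\rho>1$. By Proposition \ref{Prop:Newton} (a) we have $\nu_g(\rho)\log\rho\le\log\|g\|_{\rho^2}-\log\|g\|_\rho$. Hence
\begin{equation}\label{eq:FewZeros}
\nu_g(\rho)=O\bigl((\log\rho)^\epsilon\bigr)\quad\text{for }\rho\to\infty,\text{ for every }\epsilon>0.
\end{equation}
Conversely this bound implies that $g\in\CR$. So $\CR$ contains the exponential function of every sufficiently sparse infinite subgroup.

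The curve $Z$ of Proposition \ref{Prop:Disc} is parametrised by a disc. We now show that for functions in $\CR$ such curves admit entire parametrisations.

\begin{Prop}\label{Prop:Ore}
For any non-zero $f,g\in\CR$ there exist non-zero $a,b\in\CR$ with $f\circ a=g\circ b$.
\end{Prop}

We begin the proof with some reductions. An element of $\CR$ without linear term is the $p$-th power of another element of $\CR$. We may take $p$-th roots of $f$ and $g$ simultaneously, interchange them, and multiply both by a constant. So we may assume that $g'(0)=1$.

Let $f_N$ and $g_N$ be the truncations of $f$ and $g$ at degree $p^N$. We only consider $N$ with $f_N\ne0$. For all $\rho>0$ we have
\begin{equation}\label{eq:Truncation}
\|f_N\|_\rho\le\|f\|_\rho,\qquad \|g_N\|_\rho\ge\rho,\qquad \nu_{g_N}(\rho)\le\nu_g(\rho).
\end{equation}
The equation $f_N(x)=g_N(y)$ defines a smooth algebraic subgroup $Z_N\subset\BG_a^2$ of dimension one, which is \'etale over the $x$-line. Its identity component $Z_N^\circ$ is unipotent, hence isomorphic to $\BG_a$ by \cite[Theorem 10.9]{Borel}. So there are additive polynomials $a_N$ and $b_N$ with $a_N'(0)=1$ such that
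\[
(a_N,b_N)\colon\ \BG_a\longrightarrow Z_N^\circ
\]
is an isomorphism. We will show that they converge. Fix $r_0>0$ so small that $\delta:=\|f\|_{r_0}$ satisfies $\nu_g(\delta)=1$.

\begin{Lem}\label{Lem:Uniform}
\begin{enumerate}
\item[(a)] We have $\|b_N\|_r\le\|f\|_{\|a_N\|_r}$ for all $r>0$.
\item[(b)] We have $\|a_N\|_r=r$ for all $r\le r_0$.
\item[(c)] For every $0<\epsilon<1$ there is a constant $c$, independent of $N$, such that for all $r\ge r_0$,
\[
\log\bigl(\|a_N\|_r/r_0\bigr)\ \le\ \bigl(1+c\log(r/r_0)\bigr)^{\frac1{1-\epsilon}}.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{eq:Truncation} we have $\|b_N\|_r\le\|g_N\circ b_N\|_r=\|f_N\circ a_N\|_r\le\|f\|_{\|a_N\|_r}$, which is (a).

The zeros of $a_N$ are simple, and $b_N$ maps them injectively to zeros of $g_N$. Together with (a) and \eqref{eq:Truncation} this gives
\begin{equation}\label{eq:Slope}
\nu_{a_N}(r)\ \le\ \nu_g\bigl(\|f\|_{\|a_N\|_r}\bigr).
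\end{equation}
Let $r$ be the radius with $\|a_N\|_r=r_0$. Then $\nu_{a_N}(r)=1$ by \eqref{eq:Slope}, so $\|a_N\|_\sigma=\sigma$ for all $\sigma\le r$. In particular $r=r_0$, proving (b).

For $s\ge0$ put $\phi(s):=\log(\|a_N\|_{r_0\exp(s)}/r_0)$. This function is continuous, increasing and piecewise affine, with $\phi(0)=0$. Its right derivative is $\nu_{a_N}(r_0\exp(s))$. We estimate the right hand side of \eqref{eq:Slope} using $\log\|f\|_\rho=O((\log\rho)^2)$ and \eqref{eq:FewZeros} with exponent $\epsilon/2$. The result is $\phi'\le c\,(1+\phi)^\epsilon$, where $c$ depends only on $f$, $g$, $r_0$ and $\epsilon$. Integration gives $(1+\phi(s))^{1-\epsilon}\le1+cs$, proving (c).
\end{proof}

\begin{Lem}\label{Lem:Cauchy}
For every $\sigma>0$, both $\|a_{N+1}-a_N\|_\sigma$ and $\|b_{N+1}-b_N\|_\sigma$ tend to $0$ for $N\to\infty$.
\end{Lem}

\begin{proof}
Take any $r\ge\sigma$ with $\sigma^2/r\le r_0$. By Lemma \ref{Lem:Uniform} the norms $\|a_N\|_r$ and $\|b_N\|_r$ are bounded independently of $N$. As $f$ and $g$ are entire, the polynomial
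\[
d_N\ :=\ f_{N+1}\circ a_N-g_{N+1}\circ b_N\ =\ (f_{N+1}-f_N)\circ a_N-(g_{N+1}-g_N)\circ b_N
\]
therefore satisfies $\|d_N\|_r\to0$. Let $N$ be so large that $\|d_N\|_r\le\delta$. By Proposition \ref{Prop:Newton} (d) the series $v:=g_{N+1}^{-1}\circ d_N$ converges on $B(r)$, with $\|v\|_r=\|d_N\|_r$. By construction $(a_N,b_N+v)$ maps $B(r)$ into $Z_{N+1}$.

The power series converging on $B(r)$ form an integral domain. So one irreducible factor of the equation of $Z_{N+1}$ vanishes on $(a_N,b_N+v)$. The corresponding component contains the origin and is thus $Z_{N+1}^\circ$. The inverse of $(a_{N+1},b_{N+1})$ is the restriction of a polynomial in $x$ and $y$. Substituting into it, we obtain a power series $w$ converging on $B(r)$, with $w(0)=0$ and
\[
a_{N+1}\circ w=a_N,\qquad b_{N+1}\circ w=b_N+v.
\]
The first equation shows that $w'(0)=1$.

We claim that $w$ has no other zero in $B(r)$. Indeed, suppose that $w(z)=0$. Then $a_N(z)=0$, so $b_N(z)$ is a zero of $g_N$. Moreover $|b_N(z)|=|v(z)|\le\delta$. Since $\nu_{g_N}(\delta)=1$, this forces $b_N(z)=0$, and hence $z=0$.

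Thus $\nu_w(r)=1$, and Proposition \ref{Prop:Newton} (d) gives $\|w-z\|_\sigma\le\sigma^2/r$. By additivity and Lemma \ref{Lem:Uniform} (a) and (b) we conclude that
\begin{align*}
\|a_N-a_{N+1}\|_\sigma&\ =\ \|a_{N+1}\circ(w-z)\|_\sigma\ \le\ \sigma^2/r,\\
\|b_N-b_{N+1}\|_\sigma&\ =\ \|b_{N+1}\circ(w-z)-v\|_\sigma\ \le\ \max\bigl\{\|f\|_{\sigma^2/r},\ \|d_N\|_r\bigr\}.
\end{align*}
The lemma follows on letting first $N$ and then $r$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Ore}]
By Lemma \ref{Lem:Cauchy} and the ultrametric inequality, the sequences $a_N$ and $b_N$ converge on every disc to additive entire functions $a$ and $b$. These satisfy $f\circ a=g\circ b$ and $a'(0)=1$. So $a\ne0$, hence $f\circ a\ne0$ and $b\ne0$. The estimates of Lemma \ref{Lem:Uniform} pass to the limit. Part (c) shows that $a\in\CR$, and then part (a) shows that $b\in\CR$.
\end{proof}

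\section{Logarithmic order one}
\label{Sec:Module}

We now view $C$ as a left $\CR$-module, that is, as a structure with addition and with one function symbol for each element of $\CR$. A positive primitive formula without parameters in one free variable $x_0$ defines a subgroup
\begin{equation}\label{eq:PP}
G\ =\ \Bigl\{x_0\in C\Bigm|\exists\, x_1,\ldots,x_n\colon\ \sum_{j=0}^n\theta_{ij}(x_j)=0\ \text{ for all }1\le i\le m\Bigr\},
\end{equation}
where the $\theta_{ij}$ lie in $\CR$.

\begin{Prop}\label{Prop:PP}
Every subgroup of the form \eqref{eq:PP} is countable or equal to $C$.
\end{Prop}

\begin{proof}
We use induction on $n$. Suppose first that $\theta_{ij}=0$ whenever $j\ge1$; this includes the case $n=0$. Then $G$ is the common kernel of the $\theta_{i0}$, and the assertion is clear.

Otherwise we may renumber so that $\theta_{1n}\ne0$. For each $0\le j<n$ there exist $a_j,b_j\in\CR$ with $a_j\ne0$ and $\theta_{1j}\circ a_j=\theta_{1n}\circ b_j$. Indeed, for $\theta_{1j}\ne0$ this is Proposition \ref{Prop:Ore}, and for $\theta_{1j}=0$ we take $a_j(z):=z$ and $b_j:=0$. Since the $a_j$ are surjective, so is the substitution
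\[
x_j=a_j(y_j)\quad(0\le j<n),\qquad x_n=y_n-\sum_{j<n}b_j(y_j).
\]
It turns the equations in \eqref{eq:PP} into $\CR$-linear equations in $y_0,\ldots,y_n$. Let $Y\subset C^{n+1}$ be their group of solutions. Then $G$ is the image of $Y$ under $y\mapsto a_0(y_0)$.

The first of the new equations reads $\theta_{1n}(y_n)=0$. So $y_n$ takes only countably many values on $Y$, and the subgroup $Y'\subset Y$ given by $y_n=0$ has countable index. Let $G'$ be the projection of $Y'$ to the coordinate $y_0$. It is of the form \eqref{eq:PP} with $n-1$ quantified variables, and $a_0(G')$ is a subgroup of countable index in $G$. By induction $G'$ is countable or equal to $C$. In the first case $G$ is countable, and in the second case $G=C$.
\end{proof}

\begin{Thm}\label{Thm:Module}
The $\CR$-module $C$ is quasiminimal.
\end{Thm}

\begin{proof}
By the theorem of Baur and Monk, in any module every formula is equivalent to a Boolean combination of positive primitive formulas; see \cite{Baur} or \cite[Chapter 2]{Prest}. After substituting parameters, a positive primitive formula in one free variable defines the empty set or a coset of a subgroup of the form \eqref{eq:PP}. By Proposition \ref{Prop:PP} such a set is countable or equal to $C$. A Boolean combination of such sets is countable or has countable complement.
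\end{proof}

\begin{Cor}\label{Cor:Threshold}
For a real number $\kappa\ge1$, consider the additive group of $C$ equipped with all additive entire functions of logarithmic order at most $\kappa$. This structure is quasiminimal if and only if $\kappa=1$. In particular Theorem \ref{Thm:Slow} fails for $\epsilon=0$.
\end{Cor}

\begin{proof}
Multiplication by a non-zero constant has logarithmic order one. So the corollary follows from Theorems \ref{Thm:Slow} and \ref{Thm:Module}.
\end{proof}

\begin{Rem}
Theorem \ref{Thm:Module} does not allow the multiplication of two variables. We do not know whether $(C,+,\cdot,f)$ is quasiminimal for every $f\in\CR$. The theorem also does not apply to exponentials of Drinfeld modules, which have infinite logarithmic order. For these the analogue of Zilber's conjecture remains open. Theorem \ref{Thm:Twist} shows that a proof of it would have to use more than additivity, finite order of growth, and an algebraic functional equation under $z\mapsto\lambda z$.
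\end{Rem}

\end{document}
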